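# Exact limit of parametric feedback cooling for a single atom in an optical cavity

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how far a harmonically trapped atom can be cooled when the only sensor is a cavity signal quadratic in position and the only actuator is the trap stiffness. For a weak, continuous probe and shallow modulation, the infimum of the mean phonon number over all causal algorithms is 1/4. Deep modulation lowers it to $3/(2\sqrt5)-1/2\approx0.171$. Neither value depends on the detection efficiency or on the ratio of recoil heating to measurement strength, provided both are nonzero and finite. The limit is set by parity, and we construct an algorithm that approaches it. The same algorithm can hold the ground state for a fraction of the time arbitrarily close to one, at an energy cost that we find exactly. We also solve a simple fixed-gain loop, whose storage time grows exponentially with the trap depth.

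## Introduction

Feedback cooling removes energy from a quantum system using information whose acquisition puts energy back in. For an oscillator in a static trap, with a weak linear position measurement of efficiency $\eta$ and a feedback force, this competition leaves $(\eta^{-1/2}-1)/2$ phonons [1]. An atom at the center of a cavity mode poses a different problem. The cavity responds to the square of the displacement, and the trapping laser controls only the stiffness.

Sames *et al.* [2] cooled a single atom with these two resources by locking a modulation of the trap to the measured oscillation. Radial feedback extended the storage time to 2 s, and axial feedback lengthened it by about 30%. They identified measurement back action as the limit to cooling. Recently, Peters *et al.* [3] used reinforcement learning to cool an atom with a time constant of two oscillation periods. They reached 45 µK, which is more than a hundred quanta of the cooled mode.

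The closest theory is that of Steck *et al.* [4]. They showed that the measurement and the feedback both conserve parity. In their simulations the atom ends in the lowest even or the lowest odd band, and the record reveals which. They did not establish an optimum. Other quantum treatments of parametric feedback assume a measurement sensitive to the sign of the displacement [5,6], and the optimized protocol of Ref. [6] reaches 0.83 phonons. The value 1/4 is known for one passive process, strong two-phonon damping against a hot bath [7].

Here we solve the optimization over all feedback algorithms, including recoil and imperfect detection. For a weak probe and shallow modulation, the least mean phonon number compatible with a ground-state population of at least $P_0<1$ is

$$\bar n_{\min}=\max\{\tfrac14,\;P_0-\tfrac12\}\tag{1}$$

for every $\eta>0$. For $\eta<4/9$, the value 1/4 lies below the linear-feedback limit quoted above. The algorithm that approaches Eq. (1) briefly stretches the wave packet, a known way to amplify couplings to mechanical motion [8]. Stretching enhances a quadratic measurement more than it enhances recoil. The only obstacle it cannot remove is the energy needed to reverse a change of parity.

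## Theoretical setup

We consider one motional mode of nominal frequency $\omega$, with $q=a+a^\dagger$, $p=i(a^\dagger-a)$ and $\hbar=1$. To leading order in the displacement, the conditional state and the detector record $Y$ obey

$$d\rho=-i[H,\rho]dt+k\mathcal D[q^2]\rho\,dt+\Gamma\mathcal D[q]\rho\,dt+\sqrt{\eta k}\,\mathcal H[q^2]\rho\,dW,$$

$$H=\frac\omega4\left[p^2+w(t)q^2\right],\qquad dY=2\sqrt{\eta k}\,\langle q^2\rangle dt+dW.\tag{2}$$

Here $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$ and $\mathcal H[L]\rho=L\rho+\rho L^\dagger-\langle L+L^\dagger\rangle\rho$. This is the harmonic limit of the model of Ref. [4], with recoil retained. The measurement strength $k>0$ and recoil heating rate $\Gamma>0$ are constant, and both are proportional to the probe power. An algorithm is any rule that sets the stiffness $w(t)$ from the past record.

The energy is $E=(q^2+p^2)/4$, in quanta of the nominal trap, and the parity is $\Pi=(-1)^{a^\dagger a}$. An overline denotes the expectation averaged over records and over a long time, along a subsequence of times if necessary. Our figures of merit are $\bar n=\overline E-\frac12$ and $P_0=\overline{|0\rangle\langle0|}$.

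The lower bounds below follow from Eq. (2) without approximation. The algorithms are analyzed in the *weak-probe limit*, in which $k,\Gamma\to0$ at fixed ratio and rapidly oscillating terms average out. We now derive the equations for that limit.

### Static and breathing frames

For a prescribed stiffness, let $f$ solve $\ddot f+\omega^2wf=0$ with $\mathrm{Im}(f^*\dot f)=-\omega$. In the interaction picture $q=fb+f^*b^\dagger$ and $p=\dot q/\omega$, with $[b,b^\dagger]=1$. We call this a *frame* if $f^2$, $\dot f^2$, $|f|^2f^2$ and $f^4$ average to zero over the fast motion. We write $n=b^\dagger b$, and let $m_2$, $m_4$ and $e$ be the averages of $|f|^2$, $|f|^4$ and $(|f|^2+|\dot f|^2/\omega^2)/2$. The averaged energy is then $e(n+\frac12)$.

A *static* frame has $w=\nu^2$ and $f=e^{-i\nu\omega t}/\sqrt\nu$, so that

$$m_2=1/\nu,\qquad m_4=1/\nu^2,\qquad e=(\nu+1/\nu)/2.\tag{3}$$

A *breathing* frame is obtained by prescribing the envelope, as in Ref. [9]. For $c\ge1$, $0<\Delta<1$ and $\Omega=\omega\sqrt{1+\Delta}$, take

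$$y=c+\sqrt{c^2-1}\cos2\Omega t,\qquad f=\sqrt y\,e^{-i\omega\int dt/y},\qquad w=1+\Delta(1-y^{-2}).$$

This solves the oscillator equation because $\dot y^2/4-y\ddot y/2=\Omega^2(y^2-1)$. Since $1/y$ averages to one, $f$ is $e^{-i\omega t}$ times a function of period $\pi/\Omega$. The required averages vanish because neither $\omega/\Omega$ nor $2\omega/\Omega$ is an integer. One finds

$$m_2=c,\qquad m_4=(3c^2-1)/2\ge c^2,\qquad e=c+\Delta(c-1)/2.\tag{4}$$

The modulation depth is at most $4c^2\Delta$, so it can be made arbitrarily small for any $c$.

Shallow modulation also suffices to change frames. The evolutions at two slightly different stiffnesses are periodic, and their generators and commutator span the quadratic Hamiltonians. Every linear canonical transformation is therefore a finite product of such evolutions. In particular, the number states of one frame can be mapped onto those of another. The time needed does not depend on the probe power and is negligible in the weak-probe limit.

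### The feedback loop

In any frame, $q^2=\sqrt{m_4}\sum_{j=0}^2h_j(t)A_j$, where

$$A_0=2n+1,\qquad A_1=\frac{b^2+b^{\dagger2}}{\sqrt2},\qquad A_2=\frac{b^2-b^{\dagger2}}{i\sqrt2},$$

$$(h_0,h_1,h_2)=\left(|f|^2,\ \sqrt2\,\mathrm{Re}f^2,\ -\sqrt2\,\mathrm{Im}f^2\right)/\sqrt{m_4}.$$

The $h_j$ are orthonormal under time averaging. The demodulated records $dY_j=h_jdY$ thus measure the $A_j$ with independent noises, efficiency $\eta$ and strength $K=km_4$. Recoil becomes $R(\mathcal D[b]+\mathcal D[b^\dagger])$ with $R=\Gamma m_2$. An added stiffness proportional to $h_j$ generates the Hamiltonian $A_j$.

We apply the feedback Hamiltonian $g\sqrt K(A_1\dot Y_2-A_2\dot Y_1)$ with gain $g>0$. In a static trap this is the signal at twice the trap frequency, shifted by 90°, a narrow-band form of the differentiator of Ref. [10]. The loop bandwidth is large compared with the rates $K$ and $R$, and small compared with the frequencies averaged over. The added modulation depth then vanishes in the weak-probe limit.

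For a measured operator $L$ and a feedback Hamiltonian $O\dot Y$, the Wiseman–Milburn equation [11] replaces $\mathcal D[L]\rho$ by

$$(1-\eta)\mathcal D[L]\rho+\mathcal D[\sqrt\eta L-iO]\rho-\tfrac i2\sqrt\eta\,[L^\dagger O+OL,\rho].$$

The commutator terms of our two channels cancel. Up to a phase, their jump operators are $\sqrt{K/2}\,[(\sqrt\eta+g)b^2\pm(\sqrt\eta-g)b^{\dagger2}]$, so the cross terms cancel too. What remains is $\gamma_\downarrow\mathcal D[b^2]+\gamma_\uparrow\mathcal D[b^{\dagger2}]$, with

$$\gamma_{\downarrow,\uparrow}=K(1+g^2\pm2g\sqrt\eta).\tag{5}$$

Conditioned on $Y_0$ alone, the number-state populations obey a closed equation. It is the classical filtering equation [12] for the Markov chain

$$\begin{aligned}n&\to n-2:\ \gamma_\downarrow n(n-1),& n&\to n-1:\ Rn,\\ n&\to n+2:\ \gamma_\uparrow(n+1)(n+2),& n&\to n+1:\ R(n+1),\end{aligned}\tag{6}$$

observed through $dY_0=2\sqrt{\eta K}(2n+1)dt+dW_0$. Any decision based on $Y_0$ can therefore be analyzed with this chain. We denote its generator by $\mathcal G$.

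## Cooling limits

Every algorithm, at any probe strength and modulation depth, satisfies

$$\bar n\ge\frac3{2\sqrt5}-\frac12.\tag{7}$$

If in addition $|w-1|\le\varepsilon$ and the record average of $\langle E^2\rangle$ is bounded in time, then

$$\bar n\ge\max\{\tfrac14,P_0-\tfrac12\}-\xi,\qquad \xi=\varepsilon\overline E+18\frac\Gamma\omega\overline{E^2}.\tag{8}$$

The correction $\xi$ vanishes for shallow modulation and a weak probe, as long as $\overline{E^2}$ stays bounded while the probe is attenuated. This is the regime to which Eq. (1) refers.

To prove Eq. (7), we may assume that $\overline E$ is finite. Only recoil changes the parity, and on average $d\langle\Pi\rangle/dt=-2\Gamma\langle\Pi q^2\rangle$. Since $\Pi$ is bounded,

$$\overline{\Pi q^2}=0.\tag{9}$$

Now consider the operator

$$E+\tfrac15\Pi q^2=\tfrac14\left[p^2+(1+\tfrac45\Pi)q^2\right].$$

On even states it is an oscillator of frequency $3/\sqrt5$, whose lowest level is $3/(2\sqrt5)$. On odd states it is an oscillator of frequency $1/\sqrt5$, whose lowest odd level is also $3/(2\sqrt5)$. Averaging and using Eq. (9) gives Eq. (7).

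To prove Eq. (8), let $Z=qp+pq$. Since $[q,[q,Z]]=[q^2,[q^2,Z]]=0$, Eq. (2) gives on average

$$\frac d{dt}\langle\Pi Z\rangle=2\omega\langle\Pi(p^2-wq^2)\rangle-2\Gamma\langle\Pi qZq\rangle.$$

The left side has zero time average because $|\langle\Pi Z\rangle|\le4\langle E\rangle$. With Eq. (9) we obtain

$$4\,\overline{\Pi E}=\overline{(w-1)\Pi q^2}+\frac\Gamma\omega\overline{\Pi qZq}.$$

The first term is at most $4\varepsilon\overline E$ in magnitude. For the second, use $q^2=a^2+a^{\dagger2}+2E$ and $pq=i(a^{\dagger2}-a^2-1)$. The norms $\|q^2\psi\|$ and $\|pq\psi\|$ are both at most $(3+2\sqrt2)\|E\psi\|\le6\|E\psi\|$. As $qZq=q^2(pq)+(pq)^\dagger q^2$, it follows that $|\langle\Pi qZq\rangle|\le72\langle E^2\rangle$. Hence $|\overline{\Pi E}|\le\xi$.

Equation (8) now follows by averaging two inequalities that are evident in the number basis:

$$E(1+\tfrac12\Pi)\ge\tfrac34,\qquad E(1+\Pi)\ge|0\rangle\langle0|.$$

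Physically, recoil flips the parity at a rate proportional to the energy. Flips in the two directions must balance, so the odd states carry half of the mean energy, however weak the recoil is.

## Fixed-gain feedback results

We first run the loop continuously in the nominal trap, where $K=k$ and $R=\Gamma$. Define

$$\gamma=\gamma_\downarrow-\gamma_\uparrow=4kg\sqrt\eta,\qquad\beta=\frac{2\Gamma}\gamma,\qquad\chi(x)=\frac{\Gamma(1-x)}{\gamma_\downarrow-\gamma_\uparrow x^2}.$$

The steady-state phonon number is

$$\bar n=\frac{1+g^2}{2g\sqrt\eta}-\frac12-\frac{1-\beta}{2(1+J)},\tag{10}$$

$$J=\int_{-1}^1dx\,\frac{\beta-\chi(x)}{1+x}\exp\left(\int_x^1\frac{1-\chi(x')}{1+x'}dx'\right)>0.$$

Stationary states of competing one- and two-quantum processes were studied in Ref. [13], and we give a short derivation for our case.

For $1<\zeta<\sqrt{\gamma_\downarrow/\gamma_\uparrow}$, the quantity $\zeta^{-n}\mathcal G\zeta^n$ is a quadratic in $n$ with negative leading coefficient $(\zeta^2-1)(\gamma_\uparrow-\gamma_\downarrow/\zeta^2)$. The chain therefore has a unique steady state with exponential moments, and its generating function $F(x)=\overline{x^n}$ is analytic beyond $|x|=1$. With $Q=(\gamma_\downarrow-\gamma_\uparrow x^2)F$, stationarity reads $(1+x)Q''+(\chi Q)'=0$. Integrating from $x=-1$, where $\chi=\beta$, gives

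$$(1+x)Q'-(1-\chi)Q=(\beta-1)Q(-1).\tag{11}$$

Here $Q(-1)=\gamma\overline\Pi$, $Q(1)=\gamma$ and $Q'(1)=\gamma\bar n-2\gamma_\uparrow$. Setting $x=1$ yields Eq. (10) with $\overline\Pi$ in place of $1/(1+J)$.

To find $\overline\Pi$, note that $Q-Q(-1)$ solves Eq. (11) with the right side replaced by $(\beta-\chi)Q(-1)$, and vanishes at least linearly at $x=-1$. This excludes the homogeneous solution, which behaves as $(1+x)^{1-\beta}$. Variation of constants then gives $Q(1)=(1+J)Q(-1)$. Finally, $J>0$ because $\chi<\beta$ on $(-1,1]$.

Two special cases are useful. As $\Gamma/k\to0$, the integral concentrates at $x=-1$ and $J\to1+4\gamma_\uparrow/\gamma$. At $g=1$ this gives

$$\bar n\to\frac1{\sqrt\eta}-\frac12-\frac{\sqrt\eta}4,$$

which reaches 1/4 for perfect detection. For arbitrary recoil, the gain $g=\Gamma/(2k\sqrt\eta)$ sets $\beta=1$ and gives

$$\bar n=\frac k\Gamma+\frac\Gamma{4\eta k}-\frac12.\tag{12}$$

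The loop also changes how the storage time scales. Model escape as the first arrival at a level $n\ge N$. Since $\mathcal G\zeta^n$ is bounded above by a constant $C_\zeta$, the mean escape time from level $n_0$ is at least $(\zeta^N-\zeta^{n_0})/C_\zeta$. At $g=1$, any $\zeta>1$ with $\zeta^2<(1+\sqrt\eta)/(1-\sqrt\eta)$ is allowed. Without feedback, $\mathcal Gn\ge\Gamma$ and the mean escape time is at most $(N+1)/\Gamma$.

As an estimate, consider the axial mode of Ref. [2], read out dispersively by homodyne detection instead of resonantly. Let $\eta_{\rm LD}$ be the Lamb–Dicke parameter and $R_s$ the free-space scattering rate. At an antinode, $k=R_s\eta_{\rm LD}^4g_0^2/(\kappa\gamma_a)$ and $\Gamma=\frac25R_s\eta_{\rm LD}^2$. The coupling, cavity decay and atomic decay rates are $(g_0,\kappa,\gamma_a)/2\pi=(16,1.5,3)$ MHz, and $\eta_{\rm LD}^2\approx0.0077$, so $k/\Gamma\approx1.1$. Cavity filtering of the sidebands at $2\omega$ reduces this to 0.76. For an assumed $\eta=0.2$, Eq. (12) gives $\bar n\approx1.9$ in a trap about 35 quanta deep. This estimate neglects radial motion and anharmonicity.

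## Adaptive feedback results

We now show that the cooling limits can be approached for every $\eta>0$ and every $k/\Gamma$. The loop stays on with $g=1$, and time is divided into cycles of length $\tau$. Each cycle begins with a short *burst* in a breathing frame with large $c$. The burst returns a bit $\sigma\in\{0,1\}$ and leaves the atom in $n=\sigma$ with high probability. The atom is then *held* in one of two fixed frames, selected by $\sigma$, until the cycle ends.

Let the holding frames have recoil factors $m^{(0)},m^{(1)}$ (their values of $m_2$) and energy factors $e^{(0)},e^{(1)}$. We prove below that the parameters can be chosen so that, to any desired accuracy, the atom spends a fraction

$$\phi=\frac{m^{(0)}}{m^{(0)}+3m^{(1)}}\tag{13}$$

of the time in $n=1$ of frame 1, spends the rest in $n=0$ of frame 0, and has mean energy

$$\overline E=\tfrac12(1-\phi)e^{(0)}+\tfrac32\phi\,e^{(1)}.\tag{14}$$

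For shallow modulation, take frame 0 to be the nominal trap and frame 1 to be a breathing frame with parameter $c_1\ge1$ and $\Delta\to0$. Then

$$P_0=\overline E=\frac{3c_1}{1+3c_1}.$$

The choice $c_1=1$ gives $\bar n=1/4$ and $P_0=3/4$. Larger $c_1$ traces out $\bar n=P_0-\frac12$ for every $P_0<1$: stretching the odd state makes recoil return it to even parity sooner. Together with Eq. (8), this establishes Eq. (1).

For deep modulation, take static frames with $\nu^2=9/5$ and $\nu^2=1/5$. Equation (3) gives $\phi=1/10$ and $\overline E=3/(2\sqrt5)$, so Eq. (7) is also sharp.

### Moment bounds

During a burst we use the time $s=Kt$, in which the record is $dY_0=2\sqrt\eta(2n+1)ds+dW$. By Eq. (4), the relative recoil rate is $r=R/K\le\Gamma/(kc)$, which we may assume is at most 1. Below, $\mathbb E$ is the expectation for the chain, and $C$ denotes constants independent of $c$ and of the initial level $n_0$.

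In these units the leading terms of $\mathcal Gn$ and $\mathcal Gn^2$ are $-8\sqrt\eta\,n^2$ and $-16\sqrt\eta\,n^3$. Hence $\mathcal Gn\le C$ and $\mathcal Gn^2\le C-\sqrt\eta\,n^3$. By Jensen's inequality, $u=\mathbb En_s^2$ satisfies $du/ds\le C-\sqrt\eta\,u^{3/2}$. Therefore

$$\mathbb En_s\le n_0+Cs,\qquad\mathbb En_s^2\le C\quad(s\ge1).\tag{15}$$

The second bound does not depend on $n_0$.

### A burst without recoil

First set $r=0$, so that $\mu=n\bmod2$ is conserved. Write $\ell=n-\mu$ for the excess over the lowest level of that parity. The burst has two stages.

The first stage reads the parity. By detailed balance, the steady distribution of $\ell/2$ is geometric with ratio $(1-\sqrt\eta)/(1+\sqrt\eta)$, so the mean of $n$ is $\mu+\eta^{-1/2}-1$. The time-averaged record thus converges to one of two distinct values, and we choose $\sigma$ according to which is closer. We discard the first unit of time, after which Eq. (15) confines $n$ to a fixed finite set with arbitrarily high probability. The ergodic theorem then makes the probability of $\sigma\ne\mu$ arbitrarily small for a sufficiently long average, uniformly in $n_0$.

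The second stage removes the excess by repeated attempts. Each attempt waits for two units of time and then integrates the record for one unit. It is accepted if the integral is below $-\theta$, where $\theta>0$ is large.

By Eq. (15), after the first unit $n$ lies in a fixed finite set with probability at least 1/2. From each level in that set, the chain has a positive probability of reaching $\ell=0$ during the second unit and staying there throughout the third. This event therefore has probability at least some $p_*>0$, whatever the level at the start of the attempt.

Let $I_s=\int_0^s\ell\,ds'$, with time now counted from the start of the integration. Put $\theta_\mu=\theta+2\sqrt\eta(2\mu+1)$ and $\lambda=4\sqrt\eta\,\theta$, and let $\Phi$ be the standard normal distribution function. Given the path of the chain, the acceptance probability is

$$\Phi(-\theta_\mu-4\sqrt\eta I_1)\le\Phi(-\theta_\mu)\,e^{-\lambda I_1},$$

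where the inequality follows by shifting the Gaussian integral. The overall acceptance probability is at least $p_*\Phi(-\theta_\mu)$.

Now define $v(s)=\mathbb E[\ell_se^{-\lambda I_s}]$. Since $\mathcal G\ell\le C$ and $\ell^2\ge\ell$,

$$\frac{dv}{ds}=\mathbb E\left[(\mathcal G\ell-\lambda\ell^2)e^{-\lambda I_s}\right]\le C-\lambda v.$$

With $v(0)\le C$ this gives $v(1)\le2C/\lambda$, and hence

$$\mathbb E[\ell\mid\text{accepted}]\le\frac{2C}{p_*\lambda}.\tag{16}$$

This bound is uniform in the starting level, so it also holds for the first accepted attempt. The burst ends at that attempt, or after $M$ failures. By Eq. (15), the latter case contributes at most $C[1-p_*\Phi(-\theta_1)]^{M-1}$ to the final mean of $\ell$.

We measure the error by $V=(n+1)\mathbf 1_{n\ne\sigma}$. Because $\ell$ is even, $V\le2\ell+2\cdot\mathbf 1_{\sigma\ne\mu}$. For any $\delta>0$ we can therefore choose the readout time, then $\theta$, and then $M$ so that $\mathbb EV\le\delta$ at the end of the burst. The burst lasts at most a fixed scaled time $S$, and none of these choices depends on $c$ or $n_0$.

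### Restoring recoil

The burst ends at one of $M$ fixed times, so Eq. (15) gives $\mathbb En^2\le MC$ at its end, with or without recoil. Since $\mathcal Gn$ is also bounded above during the hold, every burst after the first starts with a mean level bounded independently of $c$.

For such a burst, the probability of any recoil jump is at most

$$r\,\mathbb E\int_0^S(2n+1)\,ds=O(1/c).$$

Until a recoil jump occurs, the chain can be coupled to the one with $r=0$. On the remaining event we use the Cauchy–Schwarz inequality, obtaining $\mathbb EV\le\delta+O(c^{-1/2})$.

In laboratory time the burst lasts at most $S/K=O(c^{-2})$. Its mean time-integrated energy is $O(e/K)=O(1/c)$. Thus, as $c\to\infty$, the burst takes no time, adds nothing to the mean energy and leaves the parity unchanged.

### The complete cycle

During the hold, $\mathcal GV$ is bounded above by a constant that depends only on the holding frames and the probe parameters. Indeed, $\mathcal GV\le\mathcal Gn$ at every $n\ne\sigma$, and $\mathcal GV$ is finite at $n=\sigma$. Throughout the hold we therefore have

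$$\mathbb EV\le\delta+O(\tau)+O(c^{-1/2}).\tag{17}$$

Any function of $n$ that grows at most linearly differs from its value at $n=\sigma$ by at most a constant times $V$.

We apply this first to the rate of change of the odd-parity probability, which is $\Gamma\,\mathbb E[m^{(\sigma)}(-1)^n(2n+1)]$. Let $\phi$ be the long-run mean probability of $\sigma=1$. The total change of a probability over any number of cycles is at most one, and each burst contributes $O(1/c)$. Averaging over cycles and letting $c\to\infty$ gives

$$m^{(0)}(1-\phi)-3m^{(1)}\phi=O(\delta+\tau).$$

Letting $\delta,\tau\to0$ proves Eq. (13). The same replacement in the holding energy $e^{(\sigma)}(n+\frac12)$ proves Eq. (14). For each fixed choice of parameters, $\overline{E^2}$ is finite and independent of the probe power, so the algorithm belongs to the class covered by Eq. (8). This completes the proof.

## Conclusions and Outlook

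We have found the exact limit of parametric feedback cooling with a quadratic probe, including its dependence on the required ground-state population. Back action and detection loss set the temperature of a fixed loop, but they do not set the optimum. That is fixed by the balance of parity flips.

The optimum is an infimum within the harmonic model, and we report no experiment. For $\eta<1$ our construction is expensive. An error of order $1/\theta$ takes roughly $e^{\theta^2/2}$ attempts, and $c$ must grow accordingly. A real trap limits $c$ through its anharmonicity and the Lamb–Dicke condition. The best performance at a given maximum stretching and a given cooling speed remains open.

Two parts of the scheme need no stretching. The first is the fixed-gain loop, for which Eq. (10) is a direct prediction. The second applies if the probe can be switched off. The derivation of Eq. (16) then goes through in the nominal trap at any $\Gamma/k$, with $\ell=n$ and $\mu=0$, because recoil connects every level to $n=0$. Acceptance occurs with probability one, after a finite mean number of attempts, and leaves the atom in the ground state with infidelity $O(1/\theta)$. The cavity signal and the trap intensity thus suffice for ground-state preparation at any detection efficiency, without additional cooling beams.
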